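\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Had}{Had}

\begin{document}

\title[Boundary Cancellation \& Kesten's Theorem]{Boundary Cancellation and the Theorems\\ of Kesten and Oren in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kesten's theorem says that the integer points of an irrational strip in the plane are a bounded displacement of a lattice exactly when the two sides of the strip agree mod $\Z^2$. We extend this to one dimensional cut-and-project sets of any codimension, with arbitrary Riemann measurable windows. For polytopal windows we prove that the corresponding condition is sufficient in every dimension and codimension, and we determine all the schemes in which it is necessary. We also answer a question of Grepstad and Lev: Hadwiger invariants are complete for translations by $\Z^n+\Z\alpha$, but not for general groups of translations.
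\end{abstract}

\maketitle

\section{Introduction}

Fix an irrational number $\xi$ and an interval $I\subset\T=\R/\Z$, and consider the error
\[
\#\{0\le j<k : j\xi\in I\}-k\,\mathrm{Length}(I).
\]
Hecke and Ostrowski \cite{Hecke,Ostrowski} showed that it stays bounded when the length of $I$ lies in $\Z+\Z\xi$. Kesten \cite{Kesten} proved the converse, and Oren \cite{Oren} treated finite unions of intervals. Kelly and Sadun \cite{KeSa} obtained both results from tiling cohomology, with Kesten's theorem in the following form. Two point sets are \emph{BD} (bounded displacement equivalent) if some bijection between them moves points by a bounded amount.

\begin{theorem}[Kesten; Kelly--Sadun]\label{old}
The cut-and-project set of an irrational strip in $\R^2$ is BD to a lattice precisely when one side of the strip is a $\Z^2$-translate of the other.
\end{theorem}

Our aim is to find out how far this principle extends. Let $V\subset\R^N$ be a subspace of dimension $d\geq1$ and codimension $n\ge1$ that lies in no proper rational subspace. Let $H$ be a complement of $V$, let $\pi:\R^N\to H$ be the projection along $V$, and put
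\[
\Gamma=\pi(\Z^N).
\]
This group is dense in $H$, so its rank is at least $n+1$. The rank equals $n+1$ whenever $d=1$. A \emph{window} is a bounded set $W\subset H$ with nonempty interior whose boundary has measure zero. Its cut-and-project set\footnote{Projecting to $V$ moves points a bounded distance, so we omit that step. A lattice to which $Z(W)$ is compared is a lattice in $V$.} is
\[
Z(W)=(V+W)\cap\Z^N .
\]

\begin{definition}
The boundary of $W$ \emph{cancels mod $\Gamma$} if there are a finite set $\Delta\subset\Gamma$ and a partition of $\partial W$ into \emph{clusters} $K$, each satisfying $K-K\subset\Delta$, such that for every cluster the function
\[
t\mapsto\sum_{y\in K}\one_W(y+t)
\]
is almost everywhere constant on some neighborhood of $0$.
\end{definition}

For an interval this says that the endpoints agree mod $\Gamma$. For a parallelogram spanned by two vectors of $\Gamma$, the four vertices form one cluster and the other boundary points come in pairs.

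\begin{theorem}\label{main}
Suppose that $\rank\Gamma=n+1$, and let $W$ be any window with $\Gamma\cap\partial W$ finite.\footnote{This holds for almost every translate of $W$. It is used only in the ``if'' direction.} Then $Z(W)$ is BD to a lattice if and only if $\partial W$ cancels mod $\Gamma$.
\end{theorem}

For tame windows only the generic boundary points matter. Write $\sigma$ for $(n-1)$-dimensional Hausdorff measure and $\nu$ for the outward unit normal. A \emph{polytope} is a finite union of compact convex polytopes with nonempty interior.

\begin{theorem}\label{tame}
Suppose that $\rank\Gamma=n+1$ and that the window $W$ is the closure of its interior.
\begin{enumerate}[(a)]
\item Let $W$ be a polytope, or more generally a semialgebraic set with $\Gamma\cap\partial W$ finite. Then $Z(W)$ is BD to a lattice if and only if
\begin{equation}\label{normals}
\sum_{y\in(x+\Gamma)\cap\partial W}\nu(y)=0\qquad\text{for $\sigma$-almost every }x\in\partial W .
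\end{equation}
The sum has finitely many terms for $\sigma$-almost every $x$.
\item Let $W$ be convex. Then $Z(W)$ is BD to a lattice if and only if $W$ is a polytope satisfying \eqref{normals}.
\end{enumerate}
\end{theorem}

When $n=1$, condition \eqref{normals} asks that each coset of $\Gamma$ contain as many left endpoints as right endpoints. This is Oren's theorem.

To treat $\Gamma$ of any rank we use the \emph{Hadwiger invariants} of a polytope with respect to $\Gamma$, introduced by Grepstad and Lev \cite{GL} and recalled in \S\ref{hadwiger}. One of them is the volume. The others, which we call \emph{boundary invariants}, are signed sums of the volumes of faces belonging to $\Gamma$-equivalent flags.

\begin{theorem}\label{alldim}
Let $d$ and $n$ be arbitrary.
\begin{enumerate}[(a)]
\item If the boundary invariants of a polytope $W$ vanish, then $Z(W)$ is BD to a lattice. If two polytopes $W,W'$ have the same Hadwiger invariants, then $Z(W)$ and $Z(W')$ are BD.
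\item If $\rank\Gamma=n+1$, both converses hold.
\item If $\rank\Gamma\ge n+2$, both converses fail. When $n=1$ there are uncountably many $\beta\notin\Gamma$ for which $Z([0,\beta])$ is BD to a lattice.
\end{enumerate}
\end{theorem}

So the Hecke--Ostrowski half of Theorem \ref{old} holds for every $V$, and Kesten's half holds if and only if $\rank\Gamma=n+1$. No Diophantine hypothesis is made in any of these statements.

Two polytopes are \emph{$G$-equidecomposable} if they can be dissected into finitely many convex polytopes that match under translations from the group $G$. Grepstad and Lev \cite[\S7.1]{GL} asked whether Hadwiger invariants decide this relation when $G$ is a proper subgroup of $\R^n$. Lev and Liu \cite{LL} proved that they do for lattices, and left the general case open.

\begin{theorem}\label{scissors}
\begin{enumerate}[(a)]
\item Let $G=\Z^n+\Z\alpha$ be dense in $\R^n$. Two polytopes are $G$-equidecomposable if and only if their Hadwiger invariants with respect to $G$ agree.
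\item This equivalence fails for a dense subgroup $G\cong\Z^4$ of $\R^2$ and a pair of parallelograms.
\end{enumerate}
\end{theorem}

The closest earlier work is \cite{GL}, which treats $d=1$ in the language of bounded remainder sets. It is shown there that a Riemann measurable set has bounded remainder exactly when it is equidecomposable to a parallelepiped spanned by vectors of $\Gamma$. This gives the \emph{necessity} of vanishing boundary invariants, and explicit characterizations in special cases, notably for convex polygons. Etkind, Grepstad, Kolountzakis and Lev \cite{EGKL} extended the equidecomposability statement to pairs of windows. Thus Theorem \ref{alldim}(b) is essentially contained in \cite{GL,EGKL}, and we include a proof only because it is short. For general $d$, Theorem \ref{alldim}(a) extends the result of Duneau and Oguey \cite{DO} on parallelepipeds spanned by vectors of $\Gamma$. That Kesten's half fails for \emph{almost every} $V$ with $d\ge2$ is due to Haynes, Kelly and Weiss \cite{HKW}; the point of Theorem \ref{alldim}(c) is that there are no exceptions.

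\section{Preliminaries}

Here we fix coordinates, recall how BD equivalence is detected by counting, and define the invariants.

\subsection{Discrepancy and bounded displacement}\label{coords}

Choose a basis $e_1,\dots,e_N$ of $\Z^N$ such that $\pi(e_{d+1}),\dots,\pi(e_N)$ is a basis of $H$, and use the latter to identify $H$ with $\R^n$. Put $\alpha_i=\pi(e_i)$ for $i\le d$, and $m\cdot\alpha=\sum m_i\alpha_i$ for $m\in\Z^d$. For a function $f$ on $\R^n$ with bounded support, let
\[
\tilde f(x)=\sum_{p\in\Z^n}f(x+p).
\]
A point $(m,p)$ lies in $Z(W)$ when $m\cdot\alpha+p\in W$, and it is then a bounded distance from $(m,-m\cdot\alpha)\in V$. We may therefore replace $Z(W)$ by the multiset in $\Z^d$ in which $m$ has multiplicity $\tilde\one_W(m\cdot\alpha)$. These multiplicities are bounded and have relatively dense support.

For a finite set $Q\subset\Z^d$, let $|\partial Q|$ be the number of lattice edges leaving $Q$. Call $\varphi:\Z^d\to\R$ \emph{balanced}, with constant $C$, if $|\sum_{m\in Q}\varphi(m)|\le C|\partial Q|$ for all finite $Q$.

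\begin{theorem}[Laczkovich \cite{Lacz}; see also \cite{FSS}]\label{lacz}
Let $a,b:\Z^d\to\Z_{\ge0}$ be bounded, with relatively dense supports. The multiset $a$ is BD to a lattice of density $\delta$ if and only if $a-\delta$ is balanced. The multisets $a$ and $b$ are BD if and only if $a-b$ is balanced.
\end{theorem}

We recall the argument for the second statement. Necessity is clear. For sufficiency, tile $\Z^d$ by cubes of large side $R$. Each has $b$-mass at least $cR^d$, with $c>0$ independent of $R$. If $Q$ is a finite union of these cubes, then at least $|\partial Q|/(2dR^{d-1})$ further cubes are adjacent to it. For large $R$ the $b$-mass of $Q$ together with its neighbors is therefore at least the $a$-mass of $Q$. The same holds with $a$ and $b$ exchanged, and Hall's marriage theorem applies.

\begin{lemma}\label{flow}
If $\varphi$ is balanced with constant $C$, then there are $v_i:\Z^d\to[-C,C]$ with $\varphi(m)=\sum_{i=1}^d\big(v_i(m)-v_i(m-e_i)\big)$.
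\end{lemma}

\begin{proof}
Decomposing a finitely supported $u$ into level sets gives
\[
\Big|\sum_m\varphi(m)u(m)\Big|\le C\sum_{i,m}|u(m)-u(m+e_i)|.
\]
Now apply the Hahn--Banach theorem and the duality $(\ell^1)^*=\ell^\infty$.
\end{proof}

If $\rank\Gamma=n+1$, then $V\cap\Z^N$ is a direct summand of $\Z^N$ of rank $d-1$. In that case we choose the basis so that $\alpha_2=\dots=\alpha_d=0$, and write $\alpha=\alpha_1$. Thus $\Gamma=\Z^n\oplus\Z\alpha$, and rotation by $\alpha$ is minimal on $\T^n$.

\begin{lemma}\label{discrete}
If $\rank\Gamma=n+1$, then $\Gamma$ meets each proper subspace $A\subset H$ in a discrete group. In particular $\Gamma\cap\partial W$ is finite for every polytope $W$.
\end{lemma}

\begin{proof}
We may assume that $\Gamma\cap A$ spans $A$. The image of $\Gamma$ in $H/A$ is dense, so it has rank at least $n-\dim A+1$. Hence $\Gamma\cap A$ has rank at most $\dim A$, and is a lattice in $A$.
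\end{proof}

\subsection{Coboundaries}

Write $\tau_ug(x)=g(x-u)$. Given a group $G$ of translations, we call $f$ a \emph{$G$-coboundary} if
\begin{equation}\label{cob}
f=\sum_{j=1}^r(g_j-\tau_{\gamma_j}g_j)\quad\text{almost everywhere},
\end{equation}
where $\gamma_j\in G$ and the $g_j$ are bounded with bounded support. We do not require the $g_j$ to be measurable.

Suppose that $G$ is discrete, with a fundamental domain $D$ that is the sum of a half-open parallelepiped and a subspace. If $f$ is bounded with bounded support and $\sum_{\eta\in G}\tau_\eta f=0$ a.e., then $f$ is a $G$-coboundary, namely
\begin{equation}\label{period}
f=\sum_{\eta\in G}(f_\eta-\tau_{-\eta}f_\eta),\qquad f_\eta=f\one_{D+\eta}.
\end{equation}
Consequently, when $G\supset\Z^n$, it is enough to solve \eqref{cob} for $\tilde f$ with bounded functions on $\T^n$. Indeed, one restricts these functions to $[0,1)^n$ and applies \eqref{period} to the error.

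\begin{lemma}\label{cobBD}
Let $W,W'$ be polytopes. If $\one_W-\one_{W'}$ is a $\Gamma$-coboundary, then $Z(W)$ and $Z(W')$ are BD. If $\one_W-\vol(W)\one_{[0,1]^n}$ is a $\Gamma$-coboundary, then $Z(W)$ is BD to a lattice.
\end{lemma}

\begin{proof}
Let $f$ be the coboundary in question. Let $M$ be the set of $m\in\Z^d$ for which $m\cdot\alpha+\Z^n$ meets the boundary of one of the two polytopes. We claim that $\#(M\cap Q)=O(|\partial Q|)$.

The points of $\Z^N$ that project into a given facet, parallel to a hyperplane $A\subset H$, lie in one coset of $\Z^N\cap(V+A)$. This group spans a proper rational subspace $L$, which does not contain $V$. The points in question are within bounded distance of both $L$ and $V$, hence of $L\cap V\ne V$. So $M$ is covered by finitely many bounded neighborhoods of hyperplanes in $\R^d$. Each of these meets the lines in some coordinate direction in boundedly many points, and every such line that meets $Q$ contributes an edge to $\partial Q$. This proves the claim.

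Periodizing \eqref{cob} shows that for almost every $x$ the function $m\mapsto\tilde f(x+m\cdot\alpha)$ is balanced, with a constant independent of $x$. Given $Q$, take such an $x$ so small that $\tilde f(x+m\cdot\alpha)=\tilde f(m\cdot\alpha)$ on $Q\setminus M$. By the claim, $m\mapsto \tilde f(m\cdot\alpha)$ is balanced, and it stays balanced under bounded changes on $M$. Since $\tilde\one_{[0,1]^n}(m\cdot\alpha)=1$ off $M$, Theorem \ref{lacz} finishes the proof.
\end{proof}

\subsection{Hadwiger invariants}\label{hadwiger}

Let $E$ be an $n$-dimensional affine Euclidean space and $G$ any group of translations of $E$. A \emph{piecewise polynomial} on $E$ is a finite sum $\sum p_j\one_{P_j}$, where the $p_j$ are polynomials and the $P_j$ are convex polytopes, taken modulo null sets. It is a \emph{step function} if the $p_j$ are constants.

Let $E'\subset E$ be a hyperplane with a chosen positive side. The \emph{jump} $J_{E'}g$ of a piecewise polynomial $g$ is its limit from the positive side minus its limit from the negative side. This is a piecewise polynomial on $E'$, and it vanishes for all but finitely many $E'$.

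A \emph{flag} $\Phi$ is a chain of affine subspaces $E_k\subset\dots\subset E_n=E$ with $0\le k\le n$ and $\dim E_j=j$, with a positive side chosen for each $E_j$ in $E_{j+1}$. Put
\[
\omega_\Phi(g)=\int_{E_k}J_{E_k}\cdots J_{E_{n-1}}g,\qquad
\Had^G_\Phi(g)=\sum_{\Psi}\omega_\Psi(g),
\]
where $\Psi$ runs over the distinct $G$-translates of $\Phi$. The sum is finite, and $\Had^G_\Phi$ is linear and $G$-invariant. These functionals are the \emph{Hadwiger invariants}, and those with $k<n$ are the \emph{boundary invariants}. The invariants of a polytope are those of its indicator function.

Given a step function $f$ and a hyperplane $E'$ with a positive side, choose $\gamma_1,\dots,\gamma_r\in G$ so that the hyperplanes $E'+\gamma_i$ are distinct and include every $G$-translate of $E'$ across which $f$ jumps. Define a step function on $E'$ by
\[
f_{E'}=\sum_i\tau_{-\gamma_i}J_{E'+\gamma_i}f .
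\]
Let $G'$ be the stabilizer of $E'$ in $G$. If $\Phi'$ is a flag in $E'$ and $\Phi=(\Phi',E)$, then sorting the translates of $\Phi$ by their hyperplanes gives
\begin{equation}\label{recursion}
\Had^G_\Phi(f)=\Had^{G'}_{\Phi'}(f_{E'}).
\end{equation}
For a parallelepiped spanned by vectors of $G$, the $\gamma_i$ can be chosen so that opposite facets cancel in $f_{E'}$. Its boundary invariants therefore vanish.

\section{Proof of Theorem \ref{main}}\label{secmain}

In this section and the next, $\Gamma=\Z^n\oplus\Z\alpha$. We let either $f=\one_W$ and $B=\partial W$, or $f=\one_W-\one_{W'}$ and $B=\partial W\cup\partial W'$. Define
\[
S_k(x)=\sum_{0\le i<k}\tilde f(x+i\alpha)\quad(k\ge0),\qquad S_{-k}(x)=-S_k(x-k\alpha).
\]
These functions are integer valued and satisfy $S_{k+l}(x)=S_k(x)+S_l(x+k\alpha)$. The function $m\mapsto\tilde f(m_1\alpha)-\delta$ is balanced if and only if $S_k(0)-k\delta$ is bounded for $k\in\Z$. In one direction, test on boxes that are very long in the last $d-1$ coordinates. In the other, sum row by row.

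Call $x$ \emph{generic} if $x\notin B+\Gamma$. Almost every point is generic, and each $S_k$ is constant near each generic point. A function is \emph{essentially locally constant} on an open set if it agrees at the generic points with a function that is locally constant on that whole set. Everything turns on the following condition.

\begin{enumerate}
\item[(R)] There is a nonempty open $\Z^n$-periodic set $U$ such that, for every $k$, the function $S_k$ is essentially locally constant on $U\cap(U-k\alpha)$.
\end{enumerate}

It suffices to check (R) for $k>0$. Returns to a small set are a familiar tool in this subject \cite{Oren,Rauzy,Ferenczi,KS}. The shape of the transfer function below, integer valued plus linear, goes back to \cite{FKS,Petersen}.

\begin{proposition}\label{return}
\begin{enumerate}[(a)]
\item If $S_k(0)-k\delta$ is bounded, then (R) holds. Moreover $U$ can be chosen so that $|S_k(x)-k\delta|<1/3$ for all $k$ and all generic $x\in U\cap(U-k\alpha)$.
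\item If (R) holds, then $S_k(x)-k\int f$ is bounded uniformly in $k$ and in generic $x$. It is also bounded for $x=0$ if $\Gamma\cap B$ is finite.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Put $D_k=S_k-k\delta$. The numbers $D_k(j\alpha)=D_{k+j}(0)-D_j(0)$ are uniformly bounded. Since $\Gamma$ is dense, the supremum $D$ of $D_k(x)$ over all $k\in\Z$ and all generic $x$ is finite. Choose $l$ and a nonempty open periodic set $U$ on which $D_l>D-1/3$. For generic $x\in U\cap(U-k\alpha)$ we have
\[
D_k(x)=D_{k+l}(x)-D_l(x+k\alpha)<1/3 .
\]
Replacing $(x,k)$ by $(x+k\alpha,-k)$ gives $D_k(x)>-1/3$. Thus $S_k(x)$ is the integer nearest to $k\delta$, which does not depend on $x$.

(b) The open sets $U_k=U+k\alpha$ cover $\R^n$. On $U_k$ let $\theta_k(x)=S_k(x-k\alpha)$. On $U_k\cap U_l$ we have
\[
\theta_k(x)-\theta_l(x)=S_{k-l}(x-k\alpha),
\]
and by (R) this agrees at generic points with a locally constant function $c_{kl}$. Generic points are dense, so the $c_{kl}$ form a \v Cech 1-cocycle with values in the constant sheaf $\Z$. As $\R^n$ is simply connected, $c_{kl}=c_k-c_l$ with $c_k$ locally constant on $U_k$. The functions $\theta_k-c_k$ therefore glue to a function $\theta$ on the generic points of $\R^n$. It is bounded near every point of $\R^n$, and hence on bounded sets.

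For $p\in\Z^n$ the function $\theta(x+p)-\theta(x)$ is essentially locally constant on $\R^n$, so it is a constant $\lambda(p)$. The map $\lambda$ is additive, and we extend it linearly to $\R^n$. Since $\theta_{k+1}(x+\alpha)-\theta_k(x)=\tilde f(x)$, the function $\theta(x+\alpha)-\theta(x)-\tilde f(x)$ is constant for the same reason. Hence $g=\theta-\lambda$ is periodic and bounded, and for some constant $\delta$
\[
\tilde f(x)-\delta=g(x+\alpha)-g(x)\qquad\text{for all generic }x .
\]
So $|S_k-k\delta|\le2\sup|g|$ at generic points, and integrating over $\T^n$ gives $\delta=\int f$. Finally, for fixed $k$ and generic $x$ close enough to $0$, we have $|S_k(x)-S_k(0)|\le2\,\#(\Gamma\cap B)$.
\end{proof}

For $k>0$ consider the finite set
\[
B(x,k)=B\cap\{x+i\alpha+p: 0\le i<k,\ p\in\Z^n\}.
\]
For all small $t$ we have
\begin{equation}\label{germ}
S_k(x+t)=\text{const}+\sum_{y\in B(x,k)}f(y+t).
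\end{equation}

\begin{lemma}\label{gap}
For each finite $\Delta\subset\Gamma$ there is a nonempty open periodic set $U$ with the following property. If $k>0$, $x\in U\cap(U-k\alpha)$ and $y\in B(x,k)$, then $B\cap(y+\Delta)\subset B(x,k)$.
\end{lemma}

\begin{proof}
Choose $L$ so that $|i|\le L$ whenever $i\alpha+p\in\Delta$. Let $U$ be the set of $x$ such that $x+i\alpha\notin B+\Z^n$ for all $|i|\le L$. It is open and has full measure. If $x$ and $x+k\alpha$ lie in $U$, then every point $x+i\alpha+p$ of $B(x,k)$ has $L<i<k-L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $f=\one_W$. By Theorem \ref{lacz} and Proposition \ref{return}, it suffices to show that $\partial W$ cancels mod $\Gamma$ if and only if (R) holds.

Suppose that $\partial W$ cancels, and take $U$ from Lemma \ref{gap}. For $k>0$ and $x\in U\cap(U-k\alpha)$, the set $B(x,k)$ is a union of clusters. By \eqref{germ}, $S_k$ is almost everywhere constant near $x$, and so takes a single value at the generic points near $x$. This is (R).

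Suppose that (R) holds. By minimality, every orbit visits $U$ with gaps at most some fixed $L$. Choose one point $x$ in each coset of $\Gamma$. As clusters take the nonempty sets $B(x+j\alpha,j'-j)$, where $j<j'$ are consecutive times at which the orbit of $x$ lies in $U$. They partition $\partial W$, and their difference sets lie in the finite set
\[
\{i\alpha+p:|i|\le L,\ p\in\Z^n\}\cap(B-B).
\]
By (R) and \eqref{germ}, the sum over each cluster is almost everywhere constant near $0$.
\end{proof}

\section{Proof of Theorem \ref{tame}}

Extend the outward normal $\nu_W$ by zero wherever it is undefined, and let $\nu_f$ be $\nu_W$ or $\nu_W-\nu_{W'}$ according to the choice of $f$. For semialgebraic or convex windows that are the closures of their interiors, the divergence theorem says that $\nabla f=-\nu_f\,\sigma$ as distributions.

\begin{lemma}\label{semi}
Let the windows be semialgebraic and equal to the closures of their interiors. Then $(x+\Gamma)\cap B$ is finite for $\sigma$-almost every $x$, and (R) holds if and only if
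\begin{equation}\label{normalsf}
\sum_{\gamma\in\Gamma}\nu_f(x+\gamma)=0\qquad\text{for $\sigma$-almost every }x .
\end{equation}
\end{lemma}

\begin{proof}
We first show that $\Delta=\{\gamma\in\Gamma:\sigma(B\cap(B+\gamma))>0\}$ is finite. The Zariski closure of $B$ has dimension $n-1$. Let $X_1,\dots,X_r$ be its irreducible components of that dimension. Distinct irreducible real algebraic sets of dimension $n-1$ meet in a set of smaller dimension, and such sets are $\sigma$-null; see \cite[\S2.8]{BCR}. So each $\gamma\in\Delta$ satisfies $X_i=X_j+\gamma$ for some $i$ and $j$.

For fixed $i,j$, these $\gamma$ lie in one coset of the group $A_j=\{t:X_j+t=X_j\}$. A polynomial that vanishes on $x+\Z t$ vanishes on $x+\R t$, so $A_j$ is a linear subspace, and it is proper. By Lemma \ref{discrete}, $\Gamma\cap A_j$ is discrete. Since $\Delta$ is bounded, it is finite.

Discard the $\Gamma$-translates of the sets $B\cap(B+\gamma)$ with $\gamma\in\Gamma\setminus\Delta$. Their union is $\sigma$-null. For every remaining $x$, any two points of $(x+\Gamma)\cap B$ differ by an element of $\Delta$, so this set is finite.

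By the formula for $\nabla f$, condition (R) holds with a given $U$ exactly when
\begin{equation}\label{partial}
\sum_{y\in B(x,k)}\nu_f(y)=0\quad\text{for all $k>0$ and $\sigma$-almost all }x\in U\cap(U-k\alpha).
\end{equation}
Suppose this holds, and discard the $\Gamma$-translates of the exceptional sets as well. For a remaining $x$, choose $j<j'$ with $x+j\alpha,\,x+j'\alpha\in U$ and $B(x+j\alpha,j'-j)=(x+\Gamma)\cap B$. This gives \eqref{normalsf}.

Conversely, take $U$ from Lemma \ref{gap}. For $\sigma$-almost every $x\in U\cap(U-k\alpha)$, the set $B(x,k)$ is either empty or all of $(x+\Gamma)\cap B$. So \eqref{normalsf} implies \eqref{partial}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tame}]
Since $\Gamma$ is countable, \eqref{normals} is equivalent to \eqref{normalsf} for $f=\one_W$. Part (a) now follows from Theorem \ref{lacz}, Lemmas \ref{discrete} and \ref{semi}, and Proposition \ref{return}.

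For (b) it remains to show that a convex body whose boundary cancels is a polytope. Let $x\in\partial W$ lie in the cluster $K$. Taking the gradient of the sum over $K$, we get
\[
\sum_{\gamma\in K-x}\nu_W(z+\gamma)=0\qquad\text{for $\sigma$-almost every $z$ near }x .
\]
Two Lipschitz hypersurfaces have the same tangent plane at $\sigma$-almost every common point. So for almost every $z\in\partial W$ each term of this sum is $0$ or $\pm\nu_W(z)$, and the term with $\gamma=0$ is $\nu_W(z)$. Cover $\partial W$ by finitely many such neighborhoods. We conclude that for $\sigma$-almost every $z\in\partial W$ there is $\gamma\in\Delta$ with $\nu_W(z+\gamma)=-\nu_W(z)$. By convexity, $W$ and $W-\gamma$ then have disjoint interiors, and both contain $z$.

For each $\gamma\in\Delta$ such that $W$ and $W-\gamma$ have disjoint interiors, fix a hyperplane $P_\gamma$ separating them. It contains $W\cap(W-\gamma)$. These finitely many hyperplanes cover a dense subset of $\partial W$, and hence all of it. Each bounds a closed half-space containing $W$, and $W$ is the intersection of these half-spaces. Otherwise a segment from an interior point of $W$ to a point of the intersection outside $W$ would cross $\partial W$ at a point lying on no $P_\gamma$.
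\end{proof}

\section{Proof of Theorem \ref{alldim}}

\subsection{Sufficiency in every dimension}

In view of Theorem \ref{scissors}(b), we cannot hope to dissect one window into the other. We allow the pieces to carry polynomial weights instead.

\begin{proposition}\label{pp}
Let $G$ be any group of translations of $E$, and let $f$ be a step function on $E$. All Hadwiger invariants of $f$ vanish if and only if \eqref{cob} holds with piecewise polynomials $g_j$.
\end{proposition}

\begin{proof}
The ``if'' part holds because the invariants are linear and $G$-invariant. For the converse we use induction on $n=\dim E$, the case $n=0$ being trivial. Let $\mathcal C$ be the space of sums \eqref{cob} with piecewise polynomial $g_j$.

Let $E'$ be a hyperplane with a positive side. By \eqref{recursion} and the inductive hypothesis, $f_{E'}$ is a $G'$-coboundary of piecewise polynomials on $E'$. Writing $\mu_i=(J_{E'+\gamma_i}f)\,\sigma$, we have
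\[
\sum_i\mu_i=\sum_i(\mu_i-\tau_{-\gamma_i}\mu_i)+f_{E'}\,\sigma .
\]
Fix a vector $u$. The $G$-orbit of $E'$ contributes $(u\cdot\nu_{E'})\sum_i\mu_i$ to the distributional derivative $\partial_uf$, where $\nu_{E'}$ is the positive unit normal. Hence $\partial_uf$ is a finite sum of terms $\mu-\tau_\gamma\mu$, where $\gamma\in G$ and $\mu=g\sigma$ for a piecewise polynomial $g$ on some hyperplane transverse to $u$.

For such a $\mu$ and a polynomial $w$, the measure $\int_0^1w(s)\tau_{su}\mu\,ds$ is carried by a prism. Its density at $y+su$, for $y$ in the hyperplane and $0<s<1$, is a constant times $w(s)g(y)$. This is a piecewise polynomial on $E$. Therefore $\int_0^1w(s)\tau_{su}\partial_uf\,ds\in\mathcal C$. Taking $w=1$ and $w=1-s$, we obtain for every $u$
\begin{equation}\label{move}
f-\tau_uf\in\mathcal C,\qquad f-A_uf\in\mathcal C,\qquad\text{where }A_u=\int_0^1\tau_{su}\,ds .
\end{equation}

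Suppose first that $G$ does not span the space of translations. Then there is a nonconstant $G$-invariant affine function $\lambda$ on $E$. Choose $b$ and $u$ so that $\lambda<b$ on the support of $f$ and $\lambda>b$ on the support of $\tau_uf$. Multiplication by $\one_{\{\lambda<b\}}$ preserves $\mathcal C$ and takes $f-\tau_uf$ to $f$. So $f\in\mathcal C$.

Suppose instead that $G$ contains a basis $u_1,\dots,u_n$. Each $A_u$ preserves piecewise polynomials, because for a convex polytope $P$ the interval $\{s\in[0,1]:x-su\in P\}$ has endpoints that are piecewise affine in $x$. It also commutes with translations, so it preserves $\mathcal C$. Put $g=A_{u_1}\cdots A_{u_n}f$. By \eqref{move} and telescoping, $f-g\in\mathcal C$. The periodization of $g$ under the lattice generated by the $u_i$ is the constant $\int f/|\det(u_1,\dots,u_n)|$, which is zero. By \eqref{period}, $g\in\mathcal C$.
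\end{proof}

\begin{proof}[Proof of Theorem \ref{alldim}(a) and (b)]
The unit cube is spanned by vectors of $\Gamma$, so its boundary invariants vanish. Part (a) follows on applying Proposition \ref{pp} and Lemma \ref{cobBD} to $\one_W-\vol(W)\one_{[0,1]^n}$ and to $\one_W-\one_{W'}$.

For (b), let $f$ be $\one_W$ or $\one_W-\one_{W'}$. Theorem \ref{lacz}, Proposition \ref{return} and Lemma \ref{semi} give \eqref{normalsf}. On a hyperplane $E'$ with stabilizer $G'\subset\Gamma$, this says that $\sum_{\eta\in G'}\tau_\eta f_{E'}=0$ almost everywhere. The group $G'$ is discrete by Lemma \ref{discrete}. By \eqref{period}, $f_{E'}$ is a $G'$-coboundary of step functions, so its invariants vanish. By \eqref{recursion}, so do the boundary invariants of $f$. In the case of two windows, both $S_k(0)$ and $S_k(0)-k\int f$ are bounded, so the volumes agree as well.
\end{proof}

\subsection{Intervals in rank three}

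We build an interval out of infinitely many intervals whose lengths are best approximations. Each piece is handled by the projection argument of Duneau and Oguey \cite{DO}. Countable unions of special intervals were used by Haynes \cite{Haynes} for bi-Lipschitz equivalence. The gain here is that a sparse planar lattice has small discrepancy per unit of perimeter.

\begin{lemma}\label{interval}
Let $1,\alpha_1,\alpha_2\in\R$ be linearly independent over $\Q$. For uncountably many $\beta\in(0,1)$, the function $\one_{[0,\beta)}-\beta\one_{[0,1)}$ is a coboundary for the group $\Z+\Z\alpha_1+\Z\alpha_2$.
\end{lemma}

\begin{proof}
We use the maximum norm on $\R^2$, and write $\|\cdot\|$ for the distance to $\Z$. Minimize $\|m\cdot\alpha\|$ over larger and larger boxes and apply Dirichlet's theorem. This yields $u_k\in\Z^2$ and $p_k\in\Z$ such that $R_k=|u_k|$ and $\delta_k=u_k\cdot\alpha-p_k$ satisfy
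\begin{equation}\label{record}
0<\delta_k\le R_k^{-2},\qquad \|m\cdot\alpha\|\ge\delta_k\quad\text{for }0<|m|\le R_k .
\end{equation}
We may assume that $\delta_1<1/2$, $\delta_{k+1}\le\delta_k/3$ and $R_{k+1}\ge2R_k$. Every infinite subsequence has the same properties, and distinct subsequences have distinct sums. So it suffices to treat $\beta=\sum_k\delta_k$.

Cut $[0,\beta)$ into consecutive intervals $I_k=[b_k,b_k+\delta_k)$. Fix $x\in\R$ and let
\[
Y_k=\{m\in\Z^2:x+m\cdot\alpha\in I_k+\Z\}.
\]
This set has density $\delta_k$. By \eqref{record}, its points are more than $R_k$ apart.

For $(m,p)\in\Z^3$ put $s(m,p)=(x+m\cdot\alpha-p-b_k)/\delta_k$. Adding $(u_k,p_k)$ increases $s$ by $1$. So the points with $0\le s<1$, which correspond bijectively to $Y_k$, represent the cosets of $\Z(u_k,p_k)$ in $\Z^3$. The vector $(u_k,p_k)$ is primitive by \eqref{record}, and it spans the kernel of the linear part of the affine map
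\[
(m,p)\mapsto m-s(m,p)\,u_k .
\]
This map therefore gives a bijection from $Y_k$ onto a translated lattice $\Lambda_k\subset\R^2$, moving points by at most $R_k$. In particular $\Lambda_k$ has density $\delta_k$. A ball of radius $2R_k$ contains at most $16$ points of $Y_k$, so a ball of radius $R_k$ contains at most $16$ points of $\Lambda_k$. Hence distinct points of $\Lambda_k$ are at least $R_k/16$ apart. Using a reduced basis, we tile the plane by fundamental parallelograms of $\Lambda_k$ whose two heights are at least $R_k/32$.

We claim that, with an absolute constant $C$,
\begin{equation}\label{sumk}
\Big|\sum_k\big(\#(Y_k\cap Q)-\delta_k\#Q\big)\Big|\le C|\partial Q|
\end{equation}
for all finite $Q\subset\Z^2$. Let $\Omega$ be the union of the unit squares centered at the points of $Q$. Its oriented boundary splits into edge-disjoint simple closed curves, and $\one_\Omega$ is the sum of their winding numbers. So we may assume that $\Omega$ is bounded by one simple closed curve, of length $\ell=|\partial Q|$.

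Suppose that $R_k\le\ell$. The curve is covered by $O(\ell/R_k)$ balls of radius $R_k$. So it passes within $R_k$ of $O(\ell/R_k)$ points of $Y_k$, and it meets $O(\ell/R_k)$ of the parallelograms. Therefore
\[
\#(Y_k\cap Q)=\#(\Lambda_k\cap\Omega)+O(\ell/R_k)=\delta_k\#Q+O(\ell/R_k).
\]
These errors add up to $O(\ell)$.

Let $K$ be the first index with $R_K>\ell$. The union of the $I_k$ with $k\ge K$ is covered by two half-open intervals of length $\delta_K$. Since $Q$ has diameter at most $\ell$, \eqref{record} gives $\sum_{k\ge K}\#(Y_k\cap Q)\le2$. Also $\sum_{k\ge K}\delta_k\#Q\le2R_K^{-2}\ell^2\le2$. This proves \eqref{sumk}.

Thus $m\mapsto\tilde\one_{[0,\beta)}(x+m\cdot\alpha)-\beta$ is balanced, uniformly in $x$. The action of $\Z^2$ on $\T$ is free. Applying Lemma \ref{flow} on each orbit gives bounded functions $g_1,g_2$ on $\T$ with $\tilde\one_{[0,\beta)}-\beta=\sum_i(g_i-\tau_{\alpha_i}g_i)$. By the remark following \eqref{period}, this is enough.
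\end{proof}

\subsection{Failure of the converse in higher rank}

\begin{proposition}\label{fail}
Let $G\subset\R^n$ be a finitely generated dense subgroup of rank $n+e$, where $e\ge2$. There is a step function with values in $\{0,\pm1\}$ that is a $G$-coboundary and has a nonzero boundary invariant.
\end{proposition}

\begin{proof}
Put $h_\beta=\one_{[0,\beta)}-\one_{[\beta,2\beta)}$. We use induction on $n$.

If $n=1$, rescale so that $1\in G$, choose $\alpha_1,\alpha_2\in G$ with $1,\alpha_1,\alpha_2$ independent, and take $\beta\notin\Q G$ from Lemma \ref{interval}. The function $\one_{[0,1)}-\tau_\beta\one_{[0,1)}$ is a coboundary by \eqref{period}, and translates of coboundaries are coboundaries. So $h_\beta$ is one too. Its only jump in $G$ is at $0$, so its invariant at that point is $1$.

Now let $n\ge2$. For nonzero $\gamma\in G$ let $\rho(\gamma)$ be the rank of $G\cap\R\gamma$.

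\emph{Case 1: $\rho(\gamma)<e$ for some $\gamma$.} Choose coordinates $\R^{n-1}\times\R$ in which $\gamma=(0,1)$. The projection $\bar G$ of $G$ to $\R^{n-1}$ is dense and has rank at least $n+1$. Let $\bar f$ be the function that the inductive hypothesis provides for $\bar G$, and put $f=\bar f\otimes\one_{[0,1)}$. If $\eta=(\bar\eta,t)\in G$ and $g=\bar g\otimes\one_{[0,1)}$, then
\[
(\bar g-\tau_{\bar\eta}\bar g)\otimes\one_{[0,1)}=(g-\tau_\eta g)+\tau_{\bar\eta}\bar g\otimes(\one_{[t,t+1)}-\one_{[0,1)}).
\]
The last term is a $\Z\gamma$-coboundary by \eqref{period}. Hence $f$ is a $G$-coboundary. For a flag $\bar\Phi$ in $\R^{n-1}$, the $G$-translates of $\Phi=\bar\Phi\times\R$ correspond bijectively to the $\bar G$-translates of $\bar\Phi$. So $\Had^G_\Phi(f)$ is a positive multiple of $\Had^{\bar G}_{\bar\Phi}(\bar f)$, and $f$ is as required.

\emph{Case 2: $\rho(\gamma)\ge e$ for all $\gamma$.} Taking $n$ independent directions gives $ne\le n+e$. This forces $n=e=2$ and $\rho\equiv2$. Choose coordinates with $\Z^2\subset G$. Then $\Q G=F_1\times F_2$, where each $F_i\subset\R$ is a two dimensional $\Q$-subspace containing $1$. The line through $(1,1)$ meets $\Q G$ in dimension two, so $F_1=F_2=\Q+\Q a$ for some irrational $a$. The same holds for the line through $(1,a)$, so $aF_1\subset F_1$. Thus $F=F_1$ is a quadratic field. After replacing $a$ by an integer multiple, we have
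\[
(\Z+\Z a)^2\subset G\subset F^2 .
\]

Choose a positive $\beta\notin F$ and let $f=h_\beta\otimes h_\beta$. The only jump of $h_\beta$ in $F$ is at $0$. So the invariant of $f$ at the flag $\{0\}\subset\R\times\{0\}\subset\R^2$ is $1$.

To see that $f$ is a coboundary, define functions on $\T$ by
\[
r_j=2^{-j}\sum_{0\le i<2^j}\tau_{ia}\tilde h_\beta,\qquad g_j=\frac12\sum_{0\le i<2^j}\tau_{ia}r_j .
\]
Then $r_0=\tilde h_\beta$ and $r_j-r_{j+1}=g_j-\tau_ag_j$. The number $a$ has bounded partial quotients, and $\tilde h_\beta$ has bounded variation and mean zero. So its ergodic sums of length $M$ are $O(\log 2M)$, uniformly in the starting point \cite[Ch.~2, Theorems 3.4 and 5.1]{KN}. That is, $\sup|r_j|=O((j+1)2^{-j})$, and hence $\sup|g_j|=O(j+1)$. Telescoping $r_j\otimes r_j$ gives
\[
\tilde f=(1-\tau_{(a,0)})\sum_{j\ge0}g_j\otimes r_j+(1-\tau_{(0,a)})\sum_{j\ge0}r_{j+1}\otimes g_j .
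\]
Both series converge uniformly, so $f$ is a $G$-coboundary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alldim}(c)]
Apply Proposition \ref{fail} to $\Gamma$, and write $f=\one_P-\one_{P'}$ with polytopes $P,P'$. Take a cube $W'$ with integer vertices that contains $P'$ in its interior, and take $p\in\Z^n$ such that $P+p$ misses $W'$. Let
\[
W=(P+p)\cup\overline{W'\setminus P'} .
\]
Then $\one_W-\one_{W'}=f+\tau_p\one_P-\one_P$ is a coboundary. By Lemma \ref{cobBD}, $Z(W)$ is BD to $Z(W')$, which is BD to a lattice by part (a). The boundary invariants of $W'$ vanish, while those of $W$ equal those of $f$. So both converses fail. The statement about intervals follows from Lemmas \ref{interval} and \ref{cobBD}.
\end{proof}

\section{Proof of Theorem \ref{scissors}}

Part (a) follows from Theorem \ref{alldim}(a) together with \cite{EGKL}, but a direct argument is short. For part (b) we build an additional invariant, in the spirit of Dehn's.

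\begin{proof}
(a) Equidecomposable polytopes have the same invariants. Conversely, suppose that the invariants of $W$ and $W'$ agree. The group $G$ is the group $\Gamma$ of the line $V=\R(1,-\alpha)$. By Theorems \ref{alldim}(a) and \ref{lacz}, the sums $S_k(0)$ for $f=\one_W-\one_{W'}$ are bounded. Proposition \ref{return}(a) with $\delta=0$ gives a set $U$ such that $S_k=0$ at the generic points of $U\cap(U-k\alpha)$. We may shrink $U$ to $U_0+\Z^n$, where $U_0$ is a small open cube.

The first return time $r(x)$ of $x\in U_0$ to $U$ is bounded. Each point of $\R^n$ is uniquely of the form $x+i\alpha+p$ with $x\in U_0$, $0\le i<r(x)$ and $p\in\Z^n$. Finitely many hyperplanes cut $U_0$ into open convex cells on which $r(x)$ is constant, as are the set
\[
\{i\alpha+p: 0\le i<r(x),\ p\in\Z^n,\ x+i\alpha+p\in W\}
\]
and the corresponding set for $W'$. These two sets have the same size, because $S_{r(x)}(x)=0$ for generic $x$. Translating each cell by the vectors of the first set dissects $W$, and translating it by those of the second set dissects $W'$.

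(b) Let $a,b,c$ be algebraically independent real numbers, and let $G$ be generated by
\[
\gamma_1=(1,0),\quad\gamma_2=(0,1),\quad\gamma_3=(a,b),\quad\gamma_4=\big(c,(1+bc)/a\big).
\]
This group is dense and free of rank $4$. The parallelograms spanned by $\gamma_1,\gamma_2$ and by $\gamma_3,\gamma_4$ both have area $1$, and their boundary invariants vanish.

The numbers $1,a,b,c,(1+bc)/a$ are linearly independent over $\Q$. So the kernel of $\det:\bigwedge^2G\to\R$ is generated by $\gamma_1\wedge\gamma_2-\gamma_3\wedge\gamma_4$. This element has nonzero square, so none of its nonzero multiples has the form $\eta\wedge\eta'$. Hence the stabilizer in $G$ of any line is of the form $\Z\eta$, possibly with $\eta=0$.

Regard $\R^2$ as a vector space over $\Q$, and choose an alternating $\Q$-bilinear form $\kappa$ on it with $\kappa(\gamma_1,\gamma_2)=1$ and $\kappa(\gamma_3,\gamma_4)=0$. Pick one line $L$ in each $G$-orbit of lines, and let $\Z\eta$ be its stabilizer. Choose $\psi:L\to\R$ with
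\[
\psi(x+\eta)-\psi(x)=\kappa(\eta,x).
\]
This is possible because either $\eta=0$ or translation by $\eta$ generates a free action of $\Z$. For distinct $x,y\in L$ and $\gamma\in G$, set
\[
\phi(x+\gamma,y+\gamma)=\psi(y)-\psi(x)+\kappa(\gamma,y-x).
\]
By the choice of $\psi$, this defines $\phi$ unambiguously on all oriented segments in the plane. It changes sign with the orientation, is additive under subdivision, and satisfies $\phi(x+\gamma,y+\gamma)=\phi(x,y)+\kappa(\gamma,y-x)$ for all $\gamma\in G$.

For a convex polygon $P$, let $\mathcal D(P)$ be the sum of $\phi$ over its counterclockwise edges. This is additive under dissection, since interior edges cancel. It is $G$-invariant, since the edge vectors sum to zero. On the parallelogram spanned by a positively oriented pair $\gamma,\gamma'\in G$, it takes the value
\[
\big(\phi(0,\gamma)-\phi(\gamma',\gamma+\gamma')\big)+\big(\phi(\gamma,\gamma+\gamma')-\phi(0,\gamma')\big)=2\kappa(\gamma,\gamma').
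\]
So $\mathcal D$ equals $2$ on one of our parallelograms and $0$ on the other.
\end{proof}

\section{Concluding Remarks}

The proof of Theorem \ref{old} in \cite{KeSa} rests on a description of asymptotically negligible cohomology classes that requires polyhedral windows \cite{KS}. Theorem \ref{main} avoids that restriction because point counts are integers: a small error over a return to $U$ is enough to determine the count. The only topology that remains is the vanishing of $H^1(\R^n;\Z)$. The same proof shows that a window is a bounded remainder set, in the almost everywhere sense of \cite{GL}, exactly when its boundary cancels.

When $\rank\Gamma\ge n+2$, Proposition \ref{pp} says precisely what the Hadwiger invariants detect, namely whether mass can be carried from one window to the other with piecewise polynomial weights. The transports behind Theorem \ref{alldim}(c) are necessarily not of this kind. In this range the BD class also depends on the Diophantine properties of $V$ \cite{HKW}, and we have not found an explicit criterion that is both necessary and sufficient, even for planes in $\R^3$ with interval windows. By contrast, Haynes \cite{HaynesBL} has recently shown that all of the latter sets are bi-Lipschitz equivalent to lattices.

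\begin{thebibliography}{99}

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{DO} M.~Duneau and C.~Oguey, Displacive transformations and quasicrystalline symmetries, \emph{J. Physique} 51 (1990), 5--19.

\bibitem{EGKL} M.~M.~Etkind, S.~Grepstad, M.~N.~Kolountzakis and N.~Lev, Bounded remainder sets, bounded distance equivalent cut-and-project sets, and equidecomposability, arXiv:2511.21148.

\bibitem{Ferenczi} S.~Ferenczi, Bounded remainder sets, \emph{Acta Arith.} 61 (1992), 319--326.

\bibitem{FSS} D.~Frettl\"oh, Y.~Smilansky and Y.~Solomon, Bounded displacement non-equivalence in substitution tilings, arXiv:1907.01597.

\bibitem{FKS} H.~Furstenberg, H.~Keynes and L.~Shapiro, Prime flows in topological dynamics, \emph{Israel J. Math.} 14 (1973), 26--38.

\bibitem{GL} S.~Grepstad and N.~Lev, Sets of bounded discrepancy for multi-dimensional irrational rotation, \emph{Geom. Funct. Anal.} 25 (2015), 87--133.

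\bibitem{Haynes} A.~Haynes, Equivalence classes of codimension one cut-and-project nets, arXiv:1311.7277.

\bibitem{HaynesBL} A.~Haynes, Planar cut-and-project sets with interval windows are bi-Lipschitz equivalent to lattices, arXiv:2611.26707.

\bibitem{HKW} A.~Haynes, M.~Kelly and B.~Weiss, Equivalence relations on separated nets arising from linear toral flows, \emph{Proc. London Math. Soc.} 109 (2014), 1203--1228.

\bibitem{Hecke} E.~Hecke, \"Uber analytische Funktionen und die Verteilung von Zahlen mod.\ eins, \emph{Abh. Math. Sem. Univ. Hamburg} 1 (1922), 54--76.

\bibitem{KS} J.~Kellendonk and L.~Sadun, Conjugacies of model sets, arXiv:1406.3851.

\bibitem{KeSa} M.~Kelly and L.~Sadun, Pattern equivariant cohomology and theorems of Kesten and Oren, arXiv:1404.0455.

\bibitem{Kesten} H.~Kesten, On a conjecture of Erd\H os and Sz\"usz related to uniform distribution mod 1, \emph{Acta Arith.} 12 (1966), 193--212.

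\bibitem{KN} L.~Kuipers and H.~Niederreiter, \emph{Uniform Distribution of Sequences}, Wiley, 1974.

\bibitem{Lacz} M.~Laczkovich, Uniformly spread discrete sets in $\R^d$, \emph{J. London Math. Soc.} 46 (1992), 39--57.

\bibitem{LL} N.~Lev and B.~Liu, Multi-tiling and equidecomposability of polytopes by lattice translates, arXiv:1804.09920.

\bibitem{Oren} I.~Oren, Admissible functions with multiple discontinuities, \emph{Israel J. Math.} 42 (1982), 353--360.

\bibitem{Ostrowski} A.~Ostrowski, Mathematische Miszellen IX: Notiz zur Theorie der Diophantischen Approximationen, \emph{Jahresber. Deutsch. Math.-Verein.} 36 (1927), 178--180.

\bibitem{Petersen} K.~Petersen, On a series of cosecants related to a problem in ergodic theory, \emph{Compositio Math.} 26 (1973), 313--317.

\bibitem{Rauzy} G.~Rauzy, Ensembles \`a restes born\'es, \emph{S\'eminaire de Th\'eorie des Nombres de Bordeaux} (1983--84), Exp.~24.

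\end{thebibliography}

\end{document}
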